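\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem*{definition*}{Definition}
\newtheorem*{convention*}{Convention}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\acts}{\circlearrowleft}
\newcommand{\on}{\operatorname}
\newcommand{\dist}{\on{dist}}
\newcommand{\Lip}{\on{Lip}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ol}{\overline}
\newcommand{\goes}[1]{\xrightarrow{#1}}

\title[Lipschitz sections and lifting in several variables]
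{Lipschitz sections of orbit mappings and lifting in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Orbit spaces, Lipschitz and Sobolev lifts, Bronshtein's theorem, coregular representations}
\subjclass[2020]{22E45, 57S15, 14L24, 26A16, 46E35}

\begin{document}

\begin{abstract}
Let a compact Lie group $G$ act orthogonally on $V$, and let $\sigma:V\to\R^n$ be given by basic invariants of maximal degree $d$. Parusi\'nski and Rainer showed that $C^{d-1,1}$-curves in $\sigma(V)$ have locally Lipschitz lifts. We solve the corresponding problem in $m\ge2$ variables for all representations. The answer depends on one number $\kappa\in\{1,2,4,\infty\}$, determined by the isotropy groups away from the boundary of $V/G$. All $C^{d-1,1}$-mappings admit lifts of class $W^{1,p}_{\loc}$, $1\le p\le\infty$, if $\kappa=\infty$ or $\min\{m,p\}<\kappa$. In every other case there is a $C^\infty$ counterexample. Moreover, $\kappa=\infty$ if and only if the orbit mapping has a continuous section, if and only if it has a Lipschitz section, if and only if the invariants form a polynomial algebra.
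\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Roots of polynomials and of matrices}

We start with two classical theorems and a variant of the second which already shows all cases of our main result.

\begin{example}[Lipschitz roots in several variables]\label{ex:1}
Let $U\subseteq\R^m$ be open, with $m$ arbitrary.
\begin{enumerate}
\item If a monic polynomial of degree $n$ has only real roots and coefficients in $C^{n-1,1}(U)$, then its increasingly ordered roots are locally Lipschitz (Bronshtein \cite{Bronshtein}).
\item If $f$ is a $C^2$-mapping from $U$ to the nonnegative symmetric matrices, then $\sqrt f$ is locally Lipschitz (Freidlin \cite{Freidlin}, Phillips and Sarason \cite{PS}).
\end{enumerate}
In both cases a point of a representation is recovered from its invariants. The group is $\on S_n$ permuting coordinates in (1), and $\on O(n)$ multiplying square matrices from the left in (2).

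Now let $\K\in\{\R,\C,\HH\}$, $1\le r<q$, and $m\ge2$. Let $f$ be a $C^{1,1}$-mapping from $U$ to the nonnegative Hermitian $q\times q$ matrices over $\K$ of rank at most $r$. We look for a factorization $f=M^*M$ with $M:U\to\K^{r\times q}$. Our results give the following.
\begin{itemize}
\item For $\K=\R$ there need not be a solution in $W^{1,1}_\loc$.
\item For $\K=\C$ there is a solution in $W^{1,p}_\loc$ for each $p<2$, but in general none in $W^{1,2}_\loc$.
\item For $\K=\HH$ there is a locally Lipschitz solution if $m\le3$. If $m\ge4$ there is a solution in $W^{1,p}_\loc$ for each $p<4$, but in general none in $W^{1,4}_\loc$.
\end{itemize}
The negative statements persist for $f$ of class $C^\infty$. We shall see that every representation of a compact Lie group behaves like one of these three, or else like (1) and (2).
\end{example}

\subsection{The general setup}

Let $G\acts V$ be an orthogonal representation of a compact Lie group on a finite dimensional Euclidean space. Fix a minimal system $\sigma_1,\dots,\sigma_n$ of homogeneous generators of $A=\R[V]^G$, and put $d_i=\deg\sigma_i$, $d=\max_id_i$, and $\sigma=(\sigma_1,\dots,\sigma_n)$. The representation is \emph{coregular} if the $\sigma_i$ are algebraically independent.

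The orbit space $X=V/G$, with projection $\pi:V\to X$, carries the metric
\[
 \dist(Gu_1,Gu_2)=\Delta(u_1,u_2):=\min_{g\in G}|u_1-gu_2|.
\]
We write $|Gu|=|u|$. The mapping $\sigma$ identifies $X$ with $\sigma(V)\subseteq\R^n$ as a topological space. Differentiability of a mapping $f$ into $\sigma(V)$ refers to $\R^n$, whereas Lipschitz continuity of a mapping into $X$ refers to $\dist$. A \emph{lift} of $f$ is a mapping $\ol f$ into $V$ with $\sigma\circ\ol f=f$; for Sobolev lifts this is required almost everywhere. A \emph{section} is a lift of the identity of $X$.

For $v\in V$ let $N_v$ be the normal space of the orbit $Gv$ at $v$. The isotropy group $G_v$ acts on it by the slice representation, and we set
\[
 \Gamma_v:=\text{the image of $G_v$ in }\on O(N_v).
\]
Thus $v$ is principal if and only if $\Gamma_v$ is trivial. The orbit type strata of codimension one in $X$ are called \emph{walls}. The closure of their union is the \emph{boundary} $\partial X$, and $v$ is an \emph{interior point} if $\pi(v)\notin\partial X$.

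\begin{definition*}
With $v$ ranging over the interior points, we put
\[
\kappa=\kappa(G\acts V):=
\begin{cases}
1&\text{if some $\Gamma_v$ is disconnected,}\\
2&\text{if all $\Gamma_v$ are connected, but not all are simply connected,}\\
4&\text{if all $\Gamma_v$ are simply connected, but not all are trivial,}\\
\infty&\text{if all $\Gamma_v$ are trivial.}
\end{cases}
\]
\end{definition*}

Simply connected groups are understood to be connected. By Cartan's theorem that $\pi_2$ of a Lie group vanishes, they are then $2$-connected. This is the reason why the value $3$ is missing.

\subsection{The main results}

The lifting problem for compact groups was posed in \cite{AKLM}. For curves, Parusi\'nski and Rainer \cite{PR} proved that every $c\in C^{d-1,1}(I,\sigma(V))$ has a locally Lipschitz lift. For several variables they showed that, if $G$ is finite, any continuous lift of a $C^{d-1,1}$-mapping is locally Lipschitz; see also \cite{KLMR}. They pointed out that this statement is false for groups of positive dimension, and that continuous lifts may fail to exist. The later Sobolev theory \cite{PRSob} treats complex representations of finite groups and cases that reduce to these, and in several variables it again presupposes a continuous lift. See \cite{PRsurvey} for a survey.

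Our first theorem decides the existence of lifts for every representation, every number of variables, and every Sobolev exponent. As usual, $W^{1,\infty}_\loc$ means locally Lipschitz.

\begin{theorem}\label{thm:main}
Let $G\acts V$ be an orthogonal representation of a compact Lie group, let $m\ge2$, and let $1\le p\le\infty$. The following are equivalent, where $U$ ranges over the open subsets of $\R^m$.
\begin{enumerate}
\item $\kappa=\infty$ or $\min\{m,p\}<\kappa$.
\item Every locally Lipschitz $f:U\to X$ has a lift in $W^{1,p}_\loc(U,V)$.
\item Every $f\in C^{d-1,1}(U,\sigma(V))$ has a lift in $W^{1,p}_\loc(U,V)$.
\item Every $f\in C^\infty(\R^m,\sigma(V))$ has a lift in $W^{1,p}_\loc(\R^m,V)$.
\end{enumerate}
If these conditions hold and $U_0\Subset U_1\Subset U$ are open, then the lift in \textup{(3)} can be chosen so that
\begin{equation}\label{eq:bound}
 \|\nabla\ol f\|_{L^p(U_0)}\le C\,\max_i\|f_i\|_{C^{d-1,1}(\ol U_1)}^{1/d_i},
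\end{equation}
with $C$ independent of $f$.
\end{theorem}

The second theorem identifies the representations for which Bronshtein's theorem holds in any number of variables.

\begin{theorem}\label{thm:section}
For an orthogonal representation of a compact Lie group the following are equivalent.
\begin{enumerate}
\item The representation is coregular.
\item $\kappa=\infty$, that is, all nonprincipal orbits lie in $\partial X$.
\item $\pi:V\to X$ has a Lipschitz section.
\item $\pi:V\to X$ has a continuous section.
\item For all $m$ and all open $U\subseteq\R^m$, every $f\in C^{d-1,1}(U,\sigma(V))$ has a locally Lipschitz lift.
\item Every $f\in C^\infty(\R^4,\sigma(V))$ has a locally Lipschitz lift.
\item Every $f\in C^\infty(\R^5,\sigma(V))$ has a continuous lift.
\end{enumerate}
\end{theorem}

One might hope that for smooth mappings a continuous lift can always be replaced by a Lipschitz one, as is the case for finite groups. This fails already for $\on U(1)\acts\C^2$.

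\begin{theorem}\label{thm:counter}
If $\kappa\in\{2,4\}$, there is $f\in C^\infty(\R^\kappa,\sigma(V))$ which has a continuous lift, but no lift in $W^{1,\kappa}_\loc$.
\end{theorem}

The proofs have four parts.
\begin{itemize}
\item The gradient flow of the logarithm of an equation of $\partial X$ acts on the invariants by polynomial automorphisms. It leads to a distinguished interior point $v_0$ (Section~\ref{sec:flow}).
\item The lifting problem for $V$ reduces globally, by Lipschitz mappings, to the one for the slice representation at $v_0$, whose orbit space has no boundary (Section~\ref{sec:push}).
\item In the absence of boundary, connectivity of the isotropy groups yields the lifts (Section~\ref{sec:lift}).
\item The obstructions come from a loop with monodromy, or from the complex or quaternionic Hopf bundle (Section~\ref{sec:obstr}).
\end{itemize}

The induction over slice representations is that of \cite{AKLM,PR}. The point $v_0$ plays the role of a soul, as in \cite{Wilking}. For coregular groups, the divisibility relation in Lemma~\ref{lem:delta} is the basis of the work of Sartori and Talamini \cite{ST}. Composing local deformations instead of gluing them is an idea known from collar theorems, cf.\ \cite{Connelly}. Section~\ref{sec:lift} uses Lipschitz extension theorems \cite{LS} and the averaged retractions of Hardt and Lin \cite{HL}. The equivalence of (1) and (2) in Theorem~\ref{thm:section} extends Chevalley's theorem \cite{Chevalley} and its converse; related codimension one criteria for cofreeness, for tori and for irreducible representations of simple groups, are given in \cite{ESW}. The existence of continuous sections for permutation and rotation actions on point clouds was studied in \cite{DLS}.

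\begin{convention*}
Constants $C$ may change from line to line. They may depend on the representation and on auxiliary choices, but not on the points or mappings being estimated. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$.
\end{convention*}

\subsection{Further examples}

\begin{example}[Matrices]
Let $G(r)$ be $\on O(r)$, $\on U(r)$, or $\on{Sp}(r)$, acting on $\K^{r\times q}$ from the left. The entries of $M^*M$ generate the invariants, and they are independent if $r\ge q$. Let $r<q$. At a matrix of rank $r-j$, the slice representation is $G(j)\acts\K^{j\times(q-r+j)}$ plus a trivial summand. For $j\ge1$ there are at least two columns, so $X$ has no walls. Hence $\kappa=\dim_\R\K$, which gives the assertions of Example~\ref{ex:1}.
\end{example}

\begin{example}[Coregular representations]
Theorem~\ref{thm:section} provides a Lipschitz normal form for every coregular representation, for instance for all orthogonal ones in the tables of \cite{Schwarz78}. For finite reflection groups, and for polar representations of connected groups, a Weyl chamber is such a normal form. The action of $\on O(3)$ on harmonic cubic forms is not polar, but it is coregular, with degrees $2,4,6,10$ \cite{SB}. Thus a $C^{9,1}$-family of values of these four invariants, in any number of parameters, is attained by a locally Lipschitz family of cubics.
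\end{example}

\section{Slices and interior isotropy groups}

We use the basic theory of compact transformation groups freely; see \cite{Bredon,Schwarz80}.

\subsection{Tubes}

Let $v\in V$ and $L=G_v$. If $B\subseteq N_v$ is a small closed ball about $0$, then $[g,x]\mapsto g(v+x)$ embeds $G\times_LB$ as an invariant neighborhood of $Gv$, called a \emph{tube}. We denote by $P$ its projection $g(v+x)\mapsto gv$ onto $Gv\cong G/L$. The slice representation of $G$ at $v+x$ is isomorphic to that of $L\acts N_v$ at $x$. So $v+x$ is interior if and only if $x$ is interior for $L\acts N_v$. In particular, $v$ is interior if and only if $N_v/L$ has no boundary.

We regard $G$ as a group of orthogonal matrices, with the bi-invariant distance $\|g_1-g_2\|$. Smooth embeddings of compact manifolds are bi-Lipschitz, so for $x_1,x_2\in B$
\begin{align}
 |g_1(v+x_1)-g_2(v+x_2)|&\asymp\min_{l\in L}\big(\|g_1-g_2l^{-1}\|+|x_1-lx_2|\big),\label{eq:tube1}\\
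 \Delta_G(v+x_1,v+x_2)&\asymp\Delta_L(x_1,x_2).\label{eq:tube2}
\end{align}
If $v$ lies in the unit sphere $S$ of $V$, the same facts hold for the tubes in $S$ parameterized by
\[
 \Theta(g,w)=g(v+w)/|v+w|,\qquad w\text{ in a small ball of }N_v\cap v^\perp.
\]
To pass from $S$ to $V$ we use that, for $u_i=r_i\hat u_i$ with $\hat u_i\in S$ and $r_1\ge r_2\ge0$,
\begin{equation}\label{eq:cone}
 |u_1-u_2|\asymp(r_1-r_2)+r_2|\hat u_1-\hat u_2|.
\end{equation}
The same is true with $\Delta$ in place of the Euclidean distance.

Several proofs are by induction on the \emph{size} of $G$, that is, on its dimension and then on its number of components. In each of them the assertion for $V$ follows from the one for $(V^G)^\perp$ by taking the product with the identity of $V^G$. So we may assume $V^G=0$, and then $G_v$ is smaller than $G$ for all $v\ne0$.

Let $\fm_v\subseteq A$ be the ideal of invariants vanishing at $v$, and put $n(v)=\dim\fm_v/\fm_v^2$. The completion of $A$ at $\fm_v$ is isomorphic to the completion of $\R[N_v]^L$ at the origin \cite{Luna,Schwarz80}. Hence $n(v)$ is the number of basic invariants of the slice representation, and
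\begin{equation}\label{eq:embdim}
 G_v\acts N_v\text{ is coregular}\iff n(v)=\dim X.
\end{equation}

\subsection{Interior isotropy groups}

A faithful representation whose orbit space has no boundary has trivial principal isotropy groups; see \cite[Proposition~1.1 and the discussion following it]{GL}.

\begin{lemma}\label{lem:iso}
Let $v$ be interior. Then $\Gamma_v$ acts freely on the principal part of $N_v$. Every isotropy group of $\Gamma_v\acts N_v$ is isomorphic to $\Gamma_{v'}$ for some interior point $v'$.
\end{lemma}

\begin{proof}
The first assertion is the fact just quoted. The kernel of a slice representation lies in a principal isotropy group. So $(\Gamma_v)_x$ acts faithfully on its slice, for each $x\in N_v$. Take $v'=v+tx$ with $t>0$ small.
\end{proof}

\begin{lemma}\label{lem:hopf}
Let $\kappa\in\{2,4\}$, and let $\K=\C$ or $\K=\HH$, respectively. There is an interior point $v$ such that $\Gamma_v$ is the group of unit scalars of $\K$, acting by multiplication on $W:=N_v\cap(N_v^{G_v})^\perp\cong\K^l$, where $l\ge2$.
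\end{lemma}

\begin{proof}
Let $\kappa=2$. Choose an interior $v$ for which $\Gamma=\Gamma_v$ is not simply connected and has least dimension. By Lemma~\ref{lem:iso}, $\Gamma_w$ is simply connected for all $w\in W\setminus\{0\}$. Let $\Lambda$ be the cocharacter lattice of a maximal torus of $\Gamma$, and let $Q$ be the coroot lattice. Then $\Lambda/Q=\pi_1(\Gamma)\neq0$.

Let $\mu$ be a weight of $W\otimes\C$. Any $\lambda$ in $\mu^\perp:=\{\lambda\in\Lambda:\langle\mu,\lambda\rangle=0\}$ is a loop in some $\Gamma_w$ with $w\ne0$. Hence $\mu^\perp\subseteq Q$.

Take $\mu$ of minimal length. Then $|\langle\mu,\alpha^\vee\rangle|\le1$ for all roots $\alpha$, since otherwise one of $\mu\pm\alpha$ would be a shorter weight. If $\langle\mu,\alpha^\vee\rangle=\pm1$, then $\Lambda=\mu^\perp+\Z\alpha^\vee\subseteq Q$, which is false. So $Q=\mu^\perp$, a primitive sublattice of corank one. For any weight $\nu$, the inclusion $\nu^\perp\subseteq Q$ now forces $\nu^\perp=Q$. As $\Gamma$ acts faithfully, $Q=0$, and therefore $\Gamma=\on U(1)$. The connected proper subgroups $\Gamma_w$ are trivial, so all weights are $\pm1$ and $W\cong\C^l$.

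Let $\kappa=4$. Choose an interior $v$ with $\Gamma_v$ nontrivial of least dimension. It acts freely on $W\setminus\{0\}$, so no weight vanishes on a nonzero cocharacter. Thus $\Gamma_v$ has rank one, and it equals $\on{Sp}(1)$. Again all weights are $\pm1$, so $W\cong\HH^l$.

In both cases $l=1$ would put $v$ on a wall.
\end{proof}

\subsection{Differentiable mappings are Lipschitz}

The next lemma is the form in which we use the theorem of Parusi\'nski and Rainer.

\begin{lemma}\label{lem:PR}
Let $f\in C^{d-1,1}(U,\sigma(V))$ and $U_0\Subset U_1\Subset U$. Then
\[
 \dist(f(x),f(y))\lesssim\max_i\|f_i\|^{1/d_i}_{C^{d-1,1}(\ol U_1)}\,|x-y|,\qquad x,y\in U_0.
\]
\end{lemma}

\begin{proof}
By \cite[Theorem~1 and Remark~1]{PR}, for intervals $I_0\Subset I_1\Subset I$ a curve $c\in C^{d-1,1}(I,\sigma(V))$ has a lift on $I_0$ with Lipschitz constant at most $C\max_i\|c_i\|_{C^{d-1,1}(\ol I_1)}^{1/d_i}$. Let $3r$ be the distance from $U_0$ to the complement of $U_1$. If $|x-y|<r$, apply this on the line through $x$ and $y$, with $I_0=(-r,r)$ and $I_1=(-2r,2r)$. If $|x-y|\ge r$, use $|u|\lesssim\max_i|\sigma_i(u)|^{1/d_i}$.
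\end{proof}

\section{A gradient flow}\label{sec:flow}

\subsection{An equation for the boundary}

\begin{lemma}\label{lem:delta}
Assume $\partial X\ne\emptyset$. There is a homogeneous invariant $\delta\ge0$ with zero set $\pi^{-1}(\partial X)$ such that
\[
 \langle\nabla\delta,\nabla a\rangle\in\delta A\qquad\text{for all }a\in A.
\]
\end{lemma}

\begin{proof}
Let $L$ be the isotropy group of a point on a wall. The points with isotropy group exactly $L$ are dense in $V^L$. So $\pi^{-1}(\partial X)$ is a finite union of sets $GV^L$ of this kind. It suffices to treat one of them and to multiply the resulting polynomials. The ideal $\fp\subseteq A$ of invariants vanishing on $V^L$ is a homogeneous prime. It has height one, because $\dim\pi(V^L)=\dim X-1$.

We check that the zero set of $\fp$ in $V$ is $GV^L$. If $u$ is a zero, then $\sigma(u)$ lies in the Zariski closure of $\sigma(V_\C^L)$. The orbit $G_\C u$ is closed, with isotropy group $(G_u)_\C$. By Luna's slice theorem \cite{Luna}, all isotropy groups over some Zariski neighborhood of $\sigma(u)$ are conjugate to subgroups of $(G_u)_\C$. Hence the compact group $L$ is conjugate in $G_\C$ to a subgroup of $G_u$. By the polar decomposition of $G_\C$, the conjugating element can be taken in $G$. So $u\in GV^L$.

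Take a nonzero homogeneous element of $\fp$. The group $G$ permutes its irreducible factors in $\R[V]$, up to scalars. The product $h$ of the distinct factors in one orbit is invariant up to sign, so $h^2\in A$. Since $\fp$ is prime, $h^2\in\fp$ for one of these orbits. Let $q$ be an irreducible factor of this $h$. An invariant divisible by $q$ is divisible by $h$, so its square lies in $h^2A\subseteq\fp$. Thus the nonzero prime $q\R[V]\cap A$ is contained in $\fp$, and hence equal to it. It follows that $\delta:=h^2$ has the same zeros as $\fp$.

For $a\in A$ consider the derivation $\theta=\langle\nabla a,\nabla\,\cdot\,\rangle$ of $\R[V]$. It preserves $A$. It also preserves $\fp$, since the equivariant field $\nabla a$ is tangent to $V^L$. Choose $b=q^jb'\in\fp$ with $q\nmid b'$ and $j\ge1$ minimal. Then
\[
 \theta b=jq^{j-1}b'\,\theta q+q^j\theta b'
\]
lies in $\fp$, so it is divisible by $q^j$. Hence $q$ divides $\theta q$. Therefore $\theta\delta/\delta=2\sum_q\theta q/q$ is a polynomial, and it is invariant.
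\end{proof}

\subsection{The flow and its limit}

Let $\ell=\deg\delta$, and let $\psi_t$ be the flow of the equivariant vector field $\nabla\delta/(2\ell\delta)$ on the set $V^\circ=\{\delta>0\}$ of interior points.

\begin{proposition}\label{prop:flow}
Assume $\partial X\neq\emptyset$. The flow is defined for all $t\ge0$, and $|\psi_t(u)|^2=|u|^2+t$. There is an interior point $v_0\in S$ with the following properties.
\begin{enumerate}
\item $\Delta(\psi_t(u)/|\psi_t(u)|,v_0)\to0$ as $t\to\infty$, uniformly on bounded subsets of $V^\circ$.
\item There is an algebra automorphism $\alpha$ of $A$ with $a(v_0)=(\alpha a)(0)$ for all $a\in A$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Euler's identity, $|u|^2$ grows with speed $1$ along the flow. As $\delta$ increases, trajectories remain in compact subsets of $V^\circ$ for bounded times. So they exist for all $t\ge0$.

By Lemma~\ref{lem:delta}, $\xi a:=\langle\nabla\delta,\nabla a\rangle/(2\ell\delta)$ is a derivation of $A$. It lowers degrees by $2$ and is therefore locally nilpotent. So $\alpha:=e^\xi$ is an automorphism of $A$, and $a(\psi_t(u))=(e^{t\xi}a)(u)$. By homogeneity,
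\[
 a\big(t^{-1/2}\psi_t(u)\big)=(\alpha a)\big(t^{-1/2}u\big)\longrightarrow(\alpha a)(0)\qquad(t\to\infty),
\]
uniformly for bounded $u\in V^\circ$. Invariants separate orbits. Hence the limit points of $t^{-1/2}\psi_t(u)$ lie in a single orbit $Gv_0\subseteq S$, independent of $u$, and (1) and (2) follow.

Finally, $\ell\delta=\langle u,\nabla\delta\rangle\le|u|\,|\nabla\delta|$ gives
\[
 \frac{d}{dt}\log\frac{\delta(u)}{|u|^\ell}=\frac{|\nabla\delta|^2}{2\ell\delta^2}-\frac{\ell}{2|u|^2}\ge0
\]
along the flow. Thus $\delta(v_0)>0$.
\end{proof}

\begin{corollary}\label{cor:coreg}
$G\acts V$ is coregular if and only if $\kappa=\infty$.
\end{corollary}

\begin{proof}
Let $\kappa=\infty$. If $\partial X=\emptyset$, then $0$ is interior and the action is trivial. Otherwise $v_0$ is principal, so $n(v_0)=\dim X$. Since $\alpha(\fm_{v_0})=\fm_0$, we get $n(0)=\dim X$. Now use \eqref{eq:embdim}.

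Conversely, let $V$ be coregular and let $v$ be a nonprincipal point. By \eqref{eq:embdim}, the action of $G_v$ on $W=N_v\cap(N_v^{G_v})^\perp\ne0$ is coregular. Let $\tau:W\to\R^{n'}$ be given by its basic invariants, one of which we may take to be $|w|^2$. Then $\tau(W)$ is a closed semialgebraic set of dimension $n'$ in a half-space. So its topological boundary has dimension $n'-1$. By invariance of domain, this boundary contains no principal orbit. Hence $W/G_v$ has a wall, and $v$ is not interior.
\end{proof}

\section{Reduction to orbit spaces without boundary}\label{sec:push}

The goal of this section is the following statement.

\begin{proposition}\label{prop:red}
For every representation there are an interior point $v_0$, with slice representation $K\acts N$, and Lipschitz mappings
\[
 \Phi:X\to N/K,\qquad F:\{(x,z)\in X\times N:Kz=\Phi(x)\}\to V,
\]
such that $\pi(F(x,z))=x$.
\end{proposition}

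Thus any lift $z$ of $\Phi\circ f$ to $N$ gives the lift $F(f,z)$ of $f$. We obtain $\Phi$ by moving all orbits away from the boundary. An orbit may become larger in this process, so the motion is described by a relation and not by a mapping on $V$.

\subsection{Pushes}

We consider relations $u\goes{t}u'$ between points of $V$, depending on $t\ge0$, such that $u\goes tu'$ implies $gu\goes tgu'$ for all $g\in G$. Such a relation is \emph{tame} if $u_1\goes{t_1}u_1'$ and $u_2\goes{t_2}u_2'$ imply
\begin{align}
 \Delta(u_1',u_2')&\lesssim\Delta(u_1,u_2)+|t_1-t_2|,\tag{T.1}\label{T1}\\
 |u_1-u_2|&\lesssim|u_1'-u_2'|+\Delta(u_1,u_2)+|t_1-t_2|.\tag{T.2}\label{T2}
\end{align}
The composite of two tame relations, taken at the same time $t$, is tame.

Let $M$ be $V$ or $S$, and let $J$ be an interval with left endpoint $0\in J$. A \emph{push} on $M\times J$ is a tame relation in which every $(u,t)\in M\times J$ is related to some $u'\in M$, and in which $u\goes tu'$ implies that $u'=u$ if $t=0$ and that $u'$ is interior if $t>0$. A push satisfies
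\begin{equation}\label{eq:disp}
 |u-u'|\le C_0t
\end{equation}
for some $C_0>0$. Indeed, let $u''\in Gu$ be nearest to $u'$, and compare $u\goes tu'$ with $u''\goes0u''$. Then \eqref{T1} gives $|u'-u''|\lesssim t$, and \eqref{T2} gives $|u-u''|\lesssim t$.

\begin{lemma}\label{lem:splice}
Let $\tau\ge0$ be an invariant Lipschitz function. Suppose that a relation is tame on $\{t\le\tau(u)\}$ and on $\{t\ge\tau(u)\}$. Suppose also that $u\goes tu'$ with $t\ge\tau(u)$ implies $u\goes{\tau(u)}u''$ for some $u''$ with $|u'-u''|\lesssim t-\tau(u)$. Then the relation is tame.
\end{lemma}

\begin{proof}
If $t_1\le\tau(u_1)$ and $t_2\ge\tau(u_2)$, then $t_2-\tau(u_2)\lesssim|t_1-t_2|+\Delta(u_1,u_2)$. So we may replace $(t_2,u_2')$ by $(\tau(u_2),u_2'')$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:red}}

We prove the proposition together with the existence of a push on $V\times[0,\infty)$, by induction on the size of $G$. If $\partial X=\emptyset$, take $u'=u$, $v_0=0$, $\Phi=\on{id}$, and $F(x,z)=z$. So assume that $\partial X\ne\emptyset$ and $V^G=0$.

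\medskip\noindent\emph{Step 1: a push on $S\times[0,1]$.}
Let $v\in S$, $L=G_v$, and $W=N_v\cap v^\perp$. Consider a tube $\Theta(G\times\{|w|\le\varepsilon\})$ in $S$. By induction, $L\acts W$ has a push. With its constant $C_0$ from \eqref{eq:disp}, set
\[
 \chi(w)=C_0^{-1}\max\{\varepsilon/3-|w|,0\}.
\]
For $t\in[0,1]$ declare
\[
 \Theta(g,w)\goes t\Theta(g,w')\quad\text{whenever}\quad w\goes{t\chi(w)}w',
\]
and $u\goes tu$ outside the tube. This is well defined by $L$-invariance and \eqref{eq:disp}. It is the identity outside the \emph{core} $\Theta(G\times\{|w|<\varepsilon/3\})$. For $t>0$ it moves all points of the core to interior points.

We show that it is tame. As $S$ is bounded, only pairs with small $\Delta(u_1,u_2)$ matter. Then either both points lie outside the core, which is a trivial case, or both lie in the tube. In the latter case write $u_i=\Theta(g_i,w_i)$ and $u_i'=\Theta(g_i,w_i')$. By \eqref{eq:tube2},
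\[
 \Delta_L(w_1,w_2)+|t_1\chi(w_1)-t_2\chi(w_2)|\lesssim\Delta(u_1,u_2)+|t_1-t_2|.
\]
So \eqref{T1} follows from \eqref{T1} for $W$. By \eqref{eq:tube1}, after replacing $(g_2,w_2,w_2')$ by $(g_2l^{-1},lw_2,lw_2')$ for a suitable $l\in L$, we have
\[
 \|g_1-g_2\|+|w_1'-w_2'|\lesssim|u_1'-u_2'|.
\]
Since $|u_1-u_2|\lesssim\|g_1-g_2\|+|w_1-w_2|$, condition \eqref{T2} follows from \eqref{T2} for $W$.

Cover $S$ by finitely many cores and compose the corresponding relations. For $t>0$, a point stays fixed until it meets the first core containing it, and is then moved to an interior point. The later relations keep it interior. So the composite is a push on $S\times[0,1]$.

\medskip\noindent\emph{Step 2: moving into one tube.}
Let $v_0$ be as in Proposition~\ref{prop:flow}, and put $K=G_{v_0}$ and $N=N_{v_0}$. For the radius $\varepsilon$ of a tube in $S$ about $Gv_0$, consider the $K$-invariant cone
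\[
 \cC=\{av_0+w:a\ge0,\ w\in N\cap v_0^\perp,\ |w|\le\varepsilon a\}\subseteq N.
\]
All points of $G\cC\setminus\{0\}$ are interior. By \eqref{eq:tube2} and \eqref{eq:cone},
\begin{equation}\label{eq:conetube}
 \Delta_G(z_1,z_2)\asymp\Delta_K(z_1,z_2),\qquad z_1,z_2\in\cC.
\end{equation}

The set $\Sigma$ of all $u'$ with $u\goes1u'$ for some $u\in S$ is invariant, and it is compact by \eqref{T1}. It lies in $V^\circ$. Put $\hat\psi_s=\psi_s/\sqrt{1+s}$ on $S\cap V^\circ$. By Proposition~\ref{prop:flow}, $\hat\psi_{s_0}(\Sigma)\subseteq G\cC$ for some $s_0>0$. The mapping $(s,u')\mapsto(s,\hat\psi_s(u'))$ is an equivariant injective local diffeomorphism. Hence it is bi-Lipschitz on $[0,s_0]\times\Sigma$. For $1\le t\le2$ declare
\[
 u\goes t\hat\psi_{s_0(t-1)}(u')\quad\text{whenever}\quad u\goes1u'.
\]
By Lemma~\ref{lem:splice} with $\tau=1$, we obtain a push on $S\times[0,2]$. At time $2$ it takes its values in $G\cC$.

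\medskip\noindent\emph{Step 3: passing to $V$.}
For $r>0$, $\hat u\in S$, and $0\le t\le2r$ declare
\[
 r\hat u\goes tr\hat u'\quad\text{whenever}\quad\hat u\goes{t/r}\hat u',
\]
and put $0\goes00$. If $r_1\ge r_2>0$, then
\[
 r_2\,|t_1/r_1-t_2/r_2|\le|t_1-t_2|+2(r_1-r_2).
\]
Multiplying \eqref{T1} and \eqref{T2} on $S$ by $r_2$ and using \eqref{eq:cone}, we see that the relation is tame on $\{t\le2|u|\}$.

For $s:=t-2|u|\ge0$ declare
\[
 u\goes tu':=g(z+sv_0)\quad\text{whenever}\quad u\goes{2|u|}gz,\quad g\in G,\ z\in\cC.
\]
Note that $z+sv_0\in\cC$ and $|u'|\ge s$. Translation by $sv_0$ commutes with $K$, so \eqref{T1} holds on $\{t\ge2|u|\}$ by \eqref{eq:conetube}.

To prove \eqref{T2}, extend the projection $P$ of the tube to $G\cC\setminus\{0\}$, homogeneously of degree $0$. If $s>0$, then $gz=u'-sP(u')$. Moreover, $\min\{|u_1'|,|u_2'|\}\,|P(u_1')-P(u_2')|\lesssim|u_1'-u_2'|$ by \eqref{eq:cone}. As $s_i\le|u_i'|$, it follows that
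\[
 |g_1z_1-g_2z_2|\lesssim|u_1'-u_2'|+|s_1-s_2|;
\]
this is obvious if $s_1$ or $s_2$ vanishes. Together with \eqref{T2} at the times $2|u_i|$, this gives \eqref{T2} on $\{t\ge2|u|\}$. By Lemma~\ref{lem:splice} with $\tau(u)=2|u|$, we have a push on $V\times[0,\infty)$.

\medskip\noindent\emph{Step 4: the mappings $\Phi$ and $F$.}
Put $\Phi(Gu)=Kz$ if $u\goes{2|u|}gz$ with $z\in\cC$. This is well defined and Lipschitz, by \eqref{T1} and \eqref{eq:conetube}. If $Kz=\Phi(x)$, then by invariance there is $u\in\pi^{-1}(x)$ with $u\goes{2|u|}z$. By \eqref{T2}, this $u=:F(x,z)$ is unique and depends on $(x,z)$ in a Lipschitz way. \qed

\section{Lifting when the isotropy groups are connected}\label{sec:lift}

For $k\in\{2,4\}$ we consider the condition
\begin{equation}\tag{H$_k$}
 \text{all isotropy groups of $G\acts V$, including $G$, are $(k-2)$-connected.}
\end{equation}
It is inherited by slice representations and by their subrepresentations. By Lemma~\ref{lem:iso}, if $\kappa\in\{2,4\}$ and $v$ is interior, then $\Gamma_v\acts N_v$ satisfies (H$_\kappa$).

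\subsection{Lipschitz lifts in three variables}

Call a Lipschitz mapping $q:M\to Y$ of metric spaces \emph{soft} if there is $C$ with the following property. Let $E_0\subseteq E\subseteq\R^3$, where $E_0$ may be empty. Let $f:E\to Y$ be $\Lambda$-Lipschitz, and let $\ol f:E_0\to M$ be a $\Lambda$-Lipschitz lift of $f|_{E_0}$. Then $\ol f$ extends to a $C\Lambda$-Lipschitz lift of $f$.

Softness is preserved under composition, under restriction to $q^{-1}(Y')\to Y'$, and under bi-Lipschitz changes of the metrics. A Lipschitz mapping from a subset of $\R^3$ to a compact $2$-connected Riemannian manifold $L$ extends to $\R^3$, and its Lipschitz constant grows at most by a factor $C(L)$; see \cite[Theorem~1.5 and Section~5]{LS}. So each projection $L\times Y\to Y$ is soft.

\begin{lemma}\label{lem:softlocal}
Let $M$ be bounded and $Y$ compact. If $q:M\to Y$ is soft over a neighborhood of each point of $Y$, then it is soft.
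\end{lemma}

\begin{proof}
Cover $Y$ by finitely many balls $B_i$ of radius $r$ such that $q$ is soft over the doubled balls $2B_i$. We enlarge $E_0$ by the sets $f^{-1}(B_i)$, one at a time. In the $i$th step, extend the lift from $E_0\cap f^{-1}(2B_i)$ to $f^{-1}(2B_i)$, and retain the new values only on $f^{-1}(B_i)$. If $x\in f^{-1}(B_i)$ and $y\in E_0\setminus f^{-1}(2B_i)$, then $\Lambda|x-y|\ge r$. So their images are at distance at most $r^{-1}\on{diam}(M)\Lambda|x-y|$. Hence each step multiplies the Lipschitz bound by a fixed constant.
\end{proof}

\begin{proposition}\label{prop:soft}
Under \textup{(H$_4$)}, the mapping $\pi:V\to X$ is soft.
\end{proposition}

\begin{proof}
We use induction on the size of $G$ and assume $V^G=0$. Let $T\cong G\times_LB$ be a tube about a nonzero orbit. The principal $L$-bundle $G\times B\to T$ is soft by Lemma~\ref{lem:softlocal}. The composite $G\times B\to B\to B/L$ is soft, because $G$ is $2$-connected and by induction. It follows that $T\to T/G\cong B/L$ is soft: lift the given partial lift from $T$ to $G\times B$, extend it there, and project back to $T$.

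By Lemma~\ref{lem:softlocal}, $\pi$ is soft over $\{1/2\le|x|\le4\}$. By scaling, it is soft over $\{2^{j-1}\le|x|\le2^{j+2}\}$ for all $j\in\Z$, with the same constant.

Now let $f$, $E_0$, and $\ol f$ be given. If $|f(x)|\ge2|f(y)|$, then any choice of lifts satisfies
\begin{equation}\label{eq:far}
 |\ol f(x)-\ol f(y)|\le|f(x)|+|f(y)|\le3\big(|f(x)|-|f(y)|\big)\le3\Lambda|x-y|.
\end{equation}
Put $\ol f=0$ where $f=0$, and let $E^j=\{2^j\le|f|<2^{j+1}\}$. For each even $j$, extend $\ol f$ from $E_0\cap(E^{j-1}\cup E^j\cup E^{j+1})$ to $E^j$. Every pair of points in the enlarged domain either lies in $E_0$, or lies in $\{f=0\}$, or is controlled by one of these extensions, or satisfies \eqref{eq:far}. So the extended lift is $C\Lambda$-Lipschitz. Repeat this step with the odd $j$.
\end{proof}

\subsection{Random sections}

Fix $1\le p<k$. A \emph{random mapping} $h:M\to M'$ of metric spaces is a Borel mapping $\Omega\times M\to M'$, where $\Omega$ is a finite product of Euclidean balls with normalized Lebesgue measure. We usually suppress the variable $\omega\in\Omega$. We call $h$ \emph{$p$-Lipschitz} if
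\[
 \int_\Omega\dist\big(h(\omega,u_1),h(\omega,u_2)\big)^p\,d\omega\lesssim\dist(u_1,u_2)^p.
\]
Random mappings are always composed with independent parameters. By Fubini's theorem, composites of $p$-Lipschitz random mappings are $p$-Lipschitz.

Let $q:M\to Y$ be the quotient of a compact metric space by a compact group of isometries. A \emph{contraction} of $q$ is a $p$-Lipschitz random mapping $h:M\times[0,1]\to M$ such that, for every $\omega$,
\[
 q(h(u,t))=q(u),\qquad h(u,0)=u,\qquad h(u,1)\text{ depends only on }q(u).
\]
Then $q(u)\mapsto h(u,1)$ is a $p$-Lipschitz random section of $q$, as one sees by choosing representatives which realize the distance in $Y$.

\begin{lemma}\label{lem:HL}
Let $L$ be a compact $(k-2)$-connected Lie group. There is a $p$-Lipschitz random mapping $c:L\times[0,1]\to L$ with $c(g,0)=g$ and $c(g,1)=1$.
\end{lemma}

\begin{proof}
Embed $L$ in the interior of a Euclidean cube $Q$. There is a Borel mapping $R:Q\to L$ of class $W^{1,p}$ which is Lipschitz near $L$ and is the identity on $L$; see \cite[Section~6]{HL}. (Take the nearest point projection on those cubes of a fine grid which are close to $L$. Extend it over the $(k-1)$-skeleton, and then homogeneously over the remaining cells. The gradient is bounded by a constant times the inverse distance to a polyhedron of codimension $k$.)

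Let $\Omega$ be a small ball about $0$. Let $\eta:[0,1]\to[0,1]$ be Lipschitz, with $\eta(0)=\eta(1)=0$ and $\eta=1$ on $[t_0,1-t_0]$. Put
\[
 c(\omega,g,t)=R\big((1-t)g+t\cdot1+\eta(t)\omega\big).
\]
If $t_0$ and $\Omega$ are small, then for $t\le t_0$ and for $t\ge1-t_0$ the argument lies in the set where $R$ is Lipschitz. On $[t_0,1-t_0]$ we use the translation estimate
\[
 \|R(y_1+\cdot)-R(y_2+\cdot)\|_{L^p(\Omega)}\lesssim|y_1-y_2|\,\|\nabla R\|_{L^p(Q)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:contrlocal}
If $q:M\to Y$ has a contraction over a compact neighborhood of each point of $Y$, then it has a contraction.
\end{lemma}

\begin{proof}
Choose finitely many such neighborhoods $Y_i$, with contractions $h_i$, and Lipschitz functions $\chi_i:Y\to[0,1]$ supported in the interior of $Y_i$ with $\max_i\chi_i=1$. The random mapping $(u,t)\mapsto h_i(u,t\chi_i(q(u)))$, extended by $u$ outside $q^{-1}(Y_i)$, is $p$-Lipschitz and preserves the fibers. Compose these mappings, at the same time $t$. For each $u$ there is $i$ with $\chi_i(q(u))=1$. At $t=1$, the result of the $i$th step depends only on $q(u)$, and so do the results of all later steps.
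\end{proof}

\begin{proposition}\label{prop:random}
Under \textup{(H$_k$)}, the mapping $\pi:V\to X$ has a $p$-Lipschitz random section for each $1\le p<k$.
\end{proposition}

\begin{proof}
We show, by induction on the size of $G$, that in addition $B\to B/G$ has a contraction for each closed ball $B$ about $0$. Assume $V^G=0$. Let $v\in S$ and $L=G_v$, and let $T\cong G\times_LB'$ be a tube in $S$. We identify $B'$ with $\Theta(1,B')$.

By Lemmas~\ref{lem:HL} and~\ref{lem:contrlocal}, the principal bundle $G\to G/L$ has a contraction. Hence it has a $p$-Lipschitz random section $a$. For $u\in T$ put $g=a(P(u))$, so that $g^{-1}u\in B'$. Let $c$ be given by Lemma~\ref{lem:HL} for $G$, and let $h'$ be a contraction of $B'\to B'/L$, which exists by induction. Set
\[
 h(u,t)=\begin{cases}
 c(g,2t)\,g^{-1}u,&0\le t\le1/2,\\
 h'(g^{-1}u,2t-1),&1/2\le t\le1.
 \end{cases}
\]
Both expressions are $p$-Lipschitz, and they agree at $t=1/2$. The value $h(u,1)$ depends only on the $L$-orbit of $g^{-1}u$, hence only on $Gu$. So $h$ is a contraction of $T\to T/G$.

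By Lemma~\ref{lem:contrlocal}, $S\to S/G$ has a contraction $h$. Extend it by $h(r\hat u,t)=r\,h(\hat u,t)$. By \eqref{eq:cone}, this is a contraction over each ball, and $h(\cdot,1)$ is $p$-Lipschitz on all of $V$.
\end{proof}

\begin{lemma}\label{lem:sobolev}
Let $1<p<\infty$, let $s$ be a $p$-Lipschitz random section of $\pi$, and let $f:U\to X$ be locally Lipschitz. Then $\ol f_\omega:=s(\omega,f(\cdot))$ lies in $W^{1,p}_\loc(U,V)$ for almost all $\omega$. For $U_0\Subset U'\Subset U$,
\[
 \int_\Omega\|\nabla\ol f_\omega\|_{L^p(U_0)}^p\,d\omega\lesssim|U_0|\,\Lip_{U'}(f)^p.
\]
\end{lemma}

\begin{proof}
Each $\ol f_\omega$ is locally bounded, since $|\ol f_\omega|=|f|$. For a coordinate vector $e_i$ and small $t>0$,
\[
 \int_\Omega\int_{U_0}t^{-p}\,|\ol f_\omega(x+te_i)-\ol f_\omega(x)|^p\,dx\,d\omega\lesssim|U_0|\,\Lip_{U'}(f)^p.
\]
Let $t\to0$ along a sequence and apply Fatou's lemma. For almost all $\omega$, a subsequence of the difference quotients is bounded in $L^p(U_0)$. So $\partial_i\ol f_\omega\in L^p(U_0)$, with the asserted bound. Finally exhaust $U$ by countably many sets $U_0$.
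\end{proof}

\section{Obstructions}\label{sec:obstr}

\subsection{Test mappings}

Let $\kappa<\infty$. If $\kappa=1$, choose an interior point $v$ with $\Gamma_v$ disconnected. Otherwise choose $v$ as in Lemma~\ref{lem:hopf}. Put $L=G_v$, $\Gamma=\Gamma_v$, and $W=N_v\cap(N_v^L)^\perp$. Let $S_W$ be the principal part of the unit sphere of $W$. By Lemma~\ref{lem:iso}, $S_W\to Y:=S_W/\Gamma$ is a principal $\Gamma$-bundle.

There is a smooth mapping $\iota:S^\kappa\to Y$ without a continuous lift to $S_W$. For $\kappa\in\{2,4\}$, take the inclusion of $\K P^1$ in $Y=\K P^{l-1}$. Let $\kappa=1$. Since there are no walls, the nonprincipal points have codimension at least $2$ in $W$, and $S_W$ is connected. Join some $w\in S_W$ to $\gamma w$, where $\gamma$ is not in the identity component of $\Gamma$, by a smooth path which is constant near its ends. Its projection is a loop $\iota$. Any lift of $\iota$ differs from this path by a continuous curve in $\Gamma$, so it cannot be closed.

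Let $2\varepsilon$ be the radius of a tube about $Gv$. Given a mapping $u$ into $Y$ and a function $\rho$ with values in $[0,\varepsilon]$, we put
\[
 f_{\rho,u}:=\sigma(v+\rho\tilde u),
\]
where $\tilde u(x)\in S_W$ is any point over $u(x)$. Expanding in powers of $\rho$ gives
\begin{equation}\label{eq:test}
 f_{\rho,u}=\sigma(v)+\sum_{j=1}^d\rho^j\,Q_j(u)
\end{equation}
with smooth mappings $Q_j:Y\to\R^n$. Every lift of $f_{\rho,u}$ takes its values in the tube.

\begin{lemma}\label{lem:small}
There is $c>0$ such that, for each constant $\rho\in(0,\varepsilon]$, the image of any continuous lift $\ol f:S^\kappa\to V$ of $f_{\rho,\iota}$ has diameter at least $c$.
\end{lemma}

\begin{proof}
If the diameter is small, then $P\circ\ol f$ maps into a subset of $G/L$ over which $G\to G/L$ has a continuous section $a$. Then $\rho^{-1}\big(a(P\circ\ol f)^{-1}\ol f-v\big)$ is a continuous lift of $\iota$ to $S_W$, which is impossible.
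\end{proof}

\begin{proposition}\label{prop:nocont}
There is $f\in C^\infty(\R^{\kappa+1},\sigma(V))$ without a continuous lift.
\end{proposition}

\begin{proof}
Take $\rho(x)=\varepsilon e^{-1/|x|^2}$ and $u(x)=\iota(x/|x|)$. By \eqref{eq:test}, $f_{\rho,u}$ extends smoothly to $0$. Apply Lemma~\ref{lem:small} to small spheres about $0$.
\end{proof}

In the next two proofs we take disjoint open balls $B_j$, $j\ge1$, in a bounded set. On each $B_j$ we define $f=f_{\rho,u}$, with $\rho$ vanishing to infinite order on $\partial B_j$, and elsewhere we put $f=\sigma(v)$. Then $f$ is $C^\infty$ provided that
\begin{equation}\label{eq:smooth}
 \|f-\sigma(v)\|_{C^j(\ol B_j)}<2^{-j}\qquad\text{for all }j.
\end{equation}

\subsection{The case \texorpdfstring{$\kappa=1$}{kappa=1}}

\begin{proposition}\label{prop:one}
If $\kappa=1$, there is $f\in C^\infty(\R^2,\sigma(V))$ without a lift in $W^{1,1}_\loc$.
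\end{proposition}

\begin{proof}
Choose the discs $B_j$ with centers $x_j$ and radii $r_j$ such that $\sum_jr_j=\infty$. For instance, put $4^i$ discs of radius $2^{-2i-1}$ into a square of side $2^{-i}$, for each $i\ge1$. On $B_j$ let $u(x)=\iota((x-x_j)/|x-x_j|)$. Let $\rho$ be a smooth radial function which is positive exactly for $r_j/2<|x-x_j|<r_j$, and so small that \eqref{eq:smooth} holds.

A lift $\ol f\in W^{1,1}_\loc$ is absolutely continuous on almost every circle about $x_j$. By Lemma~\ref{lem:small}, it has length at least $c$ on almost every such circle in the annulus. Hence $\int_{B_j}|\nabla\ol f|\ge cr_j/2$. Summing over $j$ gives a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}

Let $\kappa\in\{2,4\}$, and let $H$ be the kernel of $L\to\Gamma$. The compact manifold $Z=G\times_LS_W$ has projections $P:Z\to G/L$ and $q:Z\to Y$. The principal $\Gamma$-bundle $G/H\times S_W\to Z$ is the pullback of $G/H\to G/L$ under $P$. It is also the pullback of the Hopf bundle $S_W\to Y$ under $q$. Represent the first Chern classes (if $\kappa=2$) or the second Chern classes (if $\kappa=4$) of these two bundles by closed $\kappa$-forms $\beta$ on $G/L$ and $\gamma$ on $Y$. Then
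\begin{equation}\label{eq:forms}
 q^*\gamma=P^*\beta+d\eta
\end{equation}
for a smooth form $\eta$ on $Z$. We orient $S^\kappa$ so that $\int\iota^*\gamma=1$.

On the ball $B_j\subseteq\R^\kappa$, let $u$ be the composite of $\iota$ with a smooth mapping to $S^\kappa$ which is constant outside $\frac14B_j$ and has degree $D_j$. Let
\[
 \rho=\varepsilon_j\theta_j+\varepsilon_j'\theta_j',
\]
where $\theta_j,\theta_j'$ are smooth functions on $\R^\kappa$ with values in $[0,1]$, positive exactly on $B_j\setminus\frac12\ol B_j$ and on $B_j$, respectively. Choose $\chi_j\in C_c^\infty(B_j,[0,1])$ equal to $1$ on $\frac23B_j$. We fix the parameters in the following order.
\begin{itemize}
\item Choose $0<\varepsilon_j<2^{-j}\varepsilon$ so that \eqref{eq:smooth} holds for $\varepsilon_j'=0$. This does not involve $D_j$, as $u$ is a fixed constant on the support of $\theta_j$.
\item Put $C_j=\|(\varepsilon_j\theta_j)^{1-\kappa}d\chi_j\|_{L^\kappa}<\infty$ and choose $D_j\ge j(1+C_j)$.
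\item Choose $0<\varepsilon_j'<\varepsilon_j$ so that \eqref{eq:smooth} still holds.
\end{itemize}
Then $f$ is $C^\infty$. Each $\ol B_j$ is contractible, so $u$ has a continuous lift $\tilde u$ to $S_W$ over it. Setting $v+\rho\tilde u$ on the balls and $v$ elsewhere gives a continuous lift of $f$, because $\sup_{B_j}\rho\to0$.

Suppose that $\ol f\in W^{1,\kappa}_\loc$ is a lift, and let $I=\int_{\bigcup B_j}|\nabla\ol f|^\kappa<\infty$. On $B_j$ we have $\rho>0$. So we may write $\ol f=g(v+\rho w)$ with $\zeta:=[g,w]\in Z$. The mapping $\zeta$ is the composite of $\ol f$ with a smooth mapping defined near $G(v+\{x\in W:0<|x|\le\varepsilon\})$. Hence $\zeta\in W^{1,\kappa}_\loc(B_j,Z)$, and
\[
 q\circ\zeta=u,\qquad|\nabla(P\circ\zeta)|\lesssim|\nabla\ol f|,\qquad|\nabla\zeta|\lesssim\rho^{-1}|\nabla\ol f|,
\]
with constants independent of $j$.

The identity $\int\chi_j\,\zeta^*d\eta=-\int d\chi_j\wedge\zeta^*\eta$ holds for mappings of class $W^{1,\kappa}$. To see this, embed $Z$ in a Euclidean space, extend $\eta$ to a compactly supported form, and mollify $\zeta$. By \eqref{eq:forms} and H\"older's inequality,
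\[
 D_j=\int\chi_j\,u^*\gamma=\int\chi_j\,(P\circ\zeta)^*\beta-\int d\chi_j\wedge\zeta^*\eta\lesssim I+C_j\,I^{(\kappa-1)/\kappa}.
\]
For large $j$ this contradicts $D_j\ge j(1+C_j)$. \qed

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:section}}

\subsection{Proof of Theorem~\ref{thm:main}}

(1)$\Rightarrow$(2). Let $v_0$, $K\acts N$, $\Phi$, and $F$ be as in Proposition~\ref{prop:red}, and replace $K$ by its image $\Gamma_{v_0}$. There are three cases.

Suppose that $\kappa=\infty$. Then $K$ is trivial, $N/K=N$, and
\begin{equation}\label{eq:section}
 s(x):=F(x,\Phi(x))
\end{equation}
is a Lipschitz section of $\pi$. So $s\circ f$ is a locally Lipschitz lift of $f$.

Suppose that $m<\kappa<\infty$. Then $\kappa=4$, $m\le3$, and $K\acts N$ satisfies (H$_4$). Exhaust $U\subseteq\R^m\subseteq\R^3$ by compact sets, starting with $\ol U_0$. By Proposition~\ref{prop:soft}, we can lift $\Phi\circ f$ on the first set and extend the lift to each of the following sets in turn. This gives a locally Lipschitz lift $z$ of $\Phi\circ f$. Then $\ol f=F(f,z)$ is a locally Lipschitz lift of $f$, with $\Lip_{U_0}(\ol f)\lesssim\Lip_{U_0}(f)$.

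Suppose that $p<\kappa<\infty$. Then $\kappa\in\{2,4\}$, and we may assume $p>1$. By Proposition~\ref{prop:random}, $N\to N/K$ has a $p$-Lipschitz random section $s'$. Then $x\mapsto F(x,s'(\Phi(x)))$ is a $p$-Lipschitz random section of $\pi$. Lemma~\ref{lem:sobolev} provides a lift $\ol f\in W^{1,p}_\loc$, which for given $U_0\Subset U'\Subset U$ can be chosen with $\|\nabla\ol f\|_{L^p(U_0)}\lesssim\Lip_{U'}(f)$.

(2)$\Rightarrow$(3) follows from Lemma~\ref{lem:PR}. The same lemma, applied to $U'$ with $U_0\Subset U'\Subset U_1$, turns the bounds above into \eqref{eq:bound}. The implication (3)$\Rightarrow$(4) is trivial.

(4)$\Rightarrow$(1). If (1) fails, then $\kappa<\infty$, $p\ge\kappa$, and $m\ge m_0:=\max\{2,\kappa\}$. By Proposition~\ref{prop:one} or Theorem~\ref{thm:counter}, there is a $C^\infty$-mapping $\R^{m_0}\to\sigma(V)$ without a lift in $W^{1,\kappa}_\loc$. Extend it to $\R^m$, constant in the remaining variables. A lift in $W^{1,p}_\loc$ would restrict to a lift in $W^{1,\kappa}_\loc$ on almost every parallel $m_0$-plane. So (4) fails. \qed

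\subsection{Proof of Theorem~\ref{thm:section}}

The equivalence (1)$\Leftrightarrow$(2) is Corollary~\ref{cor:coreg}, and (2)$\Rightarrow$(3) is given by \eqref{eq:section}. Lemma~\ref{lem:PR} yields (3)$\Rightarrow$(5). The implications (3)$\Rightarrow$(4)$\Rightarrow$(7) and (5)$\Rightarrow$(6) are clear. Theorem~\ref{thm:main} with $m=4$ and $p=\infty$ gives (6)$\Rightarrow$(2). Finally, if $\kappa<\infty$, then $\kappa+1\le5$, so Proposition~\ref{prop:nocont} gives (7)$\Rightarrow$(2). \qed

\end{document}
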